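\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Sharp mean field limit for congestion dynamics]{Sharp Mean Field Limit for Congestion Dynamics with rough potentials in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ non-overlapping particles of diameter $1/N$ driven by a potential $\phi$ on the line, and their convergence to the continuity equation with a maximal density constraint. Kim, Mellet and Wu proved this convergence, without a rate, for $C^2$ potentials. We show that it holds for every choice of particle trajectories as soon as $\phi'$ is locally Riemann integrable, under a mild condition at infinity, and that Riemann integrability is necessary if $\phi'\ne0$ a.e. If $\phi'$ has a modulus of continuity $\omega$, even a one-sided one, the error in Kolmogorov distance is of order $1/N+t\,\omega(1/N)$, which is optimal for every concave $\omega$. The pressure converges strongly in $L^2H^1$, at the optimal rate $N^{-1/2}$ when $\phi'$ is Lipschitz. The key step is a comparison principle for the limit equation with a merely measurable, time-independent drift.
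\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we consider $N\ge2$ particles of radius $r=\frac1{2N}$ on the real line. They try to follow the velocity field $u=-\phi'$ but are not allowed to overlap. In the model of \cite{MV11,MRSV11}, their centers $x_1(t)<\dots<x_N(t)$ satisfy
\begin{equation}\label{eq:micro}
\dot x_i=\xi_i-N(\lambda_i-\lambda_{i-1}),\qquad i=1,\dots,N,
\end{equation}
where $\xi_i=u(x_i)$ is the desired velocity. The contact forces satisfy $\lambda_0=\lambda_N=0$ and
\begin{equation}\label{eq:slack}
x_{i+1}-x_i\ge 2r,\qquad \lambda_i\ge0,\qquad \lambda_i(x_{i+1}-x_i-2r)=0,\qquad i=1,\dots,N-1.
\end{equation}
For large $N$, the empirical measure $\rho_N(t)=\frac1N\sum_i\delta_{x_i(t)}$ should be close to a solution of the crowd motion equation of \cite{MRS10},
\begin{equation}\label{eq:macro}
\pa_t\rho+\pa_x(u\rho)=\pa_{xx}p,\qquad 0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0.
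\end{equation}

\medskip

Equation \eqref{eq:macro} also arises as an incompressible limit of the porous medium equation \cite{AKY14}. Its derivation from \eqref{eq:micro}--\eqref{eq:slack}, which is not expected to hold in higher dimensions \cite{MRSV11}, is due to Kim, Mellet and Wu \cite[Theorems 1.5 and 1.6]{KMW}. They assume that $\phi\in C^2$, that $\phi''$ is bounded, that $\phi\ge c_0(1+x^2)$, and that the initial configurations have bounded energy and diameter. By compactness, they obtain convergence of the density and weak convergence of the pressure. Perrin \cite{P26} has since derived the constrained Euler equations from a second order version of the particle system. Uniqueness for \eqref{eq:macro} was proved by Di Marino and M\'esz\'aros \cite{DMM16} for one-sided Lipschitz fields, and by Igbida \cite{I23} for Sobolev fields with bounded divergence, which in one dimension are Lipschitz. Both work in bounded domains of any dimension.

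Our goal is to determine for which potentials the mean field limit holds, and how fast it takes place. This leads us to fields for which the particle trajectories are not unique and the above uniqueness results do not apply.

\medskip

Throughout the paper we assume only that
\begin{equation}\label{phi}
\phi\text{ is locally Lipschitz and }L:=\esssup_{|x-y|\le1}|u(x)-u(y)|<\infty .
\end{equation}
This allows any sum of a Lipschitz field and a bounded measurable field, and it implies $|u(x)|\le C(1+|x|)$. The functions
\[
u_*(x)=\lim_{s\downarrow0}\essinf_{|y-x|<s}u(y),\qquad u^*(x)=\lim_{s\downarrow0}\esssup_{|y-x|<s}u(y)
\]
are lower and upper semicontinuous, respectively. We fix a Borel representative of $u$ with $u_*\le u\le u^*$ everywhere. By Lebesgue's criterion, the condition
\begin{equation}\label{riemann}
u_*=u^*\quad\text{a.e.}
\end{equation}
says exactly that $\phi'$ agrees a.e.\ with a locally Riemann integrable function. We read the relation $\xi_i=u(x_i)$ in the sense of Filippov \cite{F88}:
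\begin{equation}\label{point}
u_*(x_i)\le\xi_i\le u^*(x_i).
\end{equation}
For $\phi\in C^1$ this is the classical relation. We shall also consider particles that feel the average of the field over their body:
\begin{equation}\label{average}
\xi_i=N\int_{x_i-r}^{x_i+r}u(y)\dd y .
\end{equation}
A solution of the particle system consists of locally absolutely continuous $x_i$ and measurable $\xi_i,\lambda_i$ satisfying the equations for a.e.\ $t\geq0$. Solutions exist for all non-overlapping initial positions (Proposition \ref{prop:exist}).

\medskip

We call a probability density \emph{admissible} if it is at most $1$. It will be useful to allow time-dependent drifts in the definition of weak solutions.

\begin{definition}[Weak solutions]\label{def:weak}
Let $b(t,x)$ be a Borel function such that $b-u$ is bounded. A weak solution with drift $b$ on $[0,T]$ is a narrowly continuous curve $\rho$ of admissible densities, together with $p\in L^2(0,T;H^1(\R))$, such that $p\ge0$ and $p(1-\rho)=0$ a.e., and
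\[
\pa_t\rho+\pa_x(b\rho)=\pa_{xx}p\quad\text{in }\mathcal D'((0,T)\times\R).
\]
When $b=u$ we speak of a weak solution of \eqref{eq:macro}.
\end{definition}

Errors are measured in the Kolmogorov distance
\[
d_K(\mu,\nu)=\sup_{x\in\R}\big|\mu((-\infty,x])-\nu((-\infty,x])\big|.
\]
Convergence in $d_K$ to a measure without atoms is equivalent to narrow convergence.

\begin{theorem}[Well-posedness]\label{thm:wp}
Assume \eqref{phi}. For every admissible $\rho^0$ and every $T>0$, equation \eqref{eq:macro} has a unique weak solution with $\rho(0)=\rho^0$. For any two weak solutions, $t\mapsto d_K(\rho_1(t),\rho_2(t))$ is nonincreasing.
\end{theorem}

Let $B_i(t)=(x_i(t)-r,x_i(t)+r)$. The discrete pressure $p_N(t,\cdot)$ is the function that passes affinely from $\lambda_{i-1}$ to $\lambda_i$ across $\overline{B_i(t)}$ and vanishes elsewhere. It is continuous by \eqref{eq:slack}. This is the piecewise linear interpolation of \cite[Section 6]{KMW}. From now on $(\rho,p)$ denotes the solution of Theorem \ref{thm:wp}. Our first convergence result is the following.

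\begin{theorem}[Convergence for rough potentials]\label{thm:conv}
Assume \eqref{phi} and let $T>0$.
\begin{enumerate}
\item[(a)] Suppose that \eqref{riemann} holds and let $\rho^0$ be admissible. For any solutions of \eqref{eq:micro}, \eqref{eq:slack}, \eqref{point} with $\rho_N(0)\to\rho^0$ narrowly,
\begin{equation}\label{eq:conv}
\sup_{t\le T}d_K(\rho_N(t),\rho(t))\to0\qquad\text{and}\qquad p_N\to p\ \text{ strongly in }L^2(0,T;H^1(\R)).
\end{equation}
\item[(b)] Suppose that $\{u_*<u^*\}\cap\{u\ne0\}$ has positive measure. Then there are a compactly supported admissible $\rho^0$ and solutions of \eqref{eq:micro}, \eqref{eq:slack}, \eqref{point} with $d_K(\rho_N(0),\rho^0)\le1/N$ such that, for some $t\le T$, $\rho_N(t)$ does not converge narrowly to $\rho(t)$.
\item[(c)] If \eqref{point} is replaced by \eqref{average}, then (a) holds without assuming \eqref{riemann}.
\end{enumerate}
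\end{theorem}

Thus, if $\phi'\neq0$ a.e., the mean field limit holds for all data and all trajectories \emph{if and only if} \eqref{riemann} holds. For a general $\phi$, condition \eqref{riemann} is equivalent to the validity of the limit for both $\phi(x)$ and $\phi(x)+x$. No confinement, moment or support condition is needed.

\medskip

We turn to rates. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The next two theorems concern solutions of \eqref{eq:micro}, \eqref{eq:slack}, \eqref{point}.

\begin{theorem}[Optimal rate for the density]\label{thm:rate}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(a)] Assume \eqref{phi} and suppose that, for one fixed choice of sign,
\begin{equation}\label{onesided}
\pm\big(u(y)-u(x)\big)\le\omega(y-x)\qquad\text{for a.e. }x<y.
\end{equation}
Then for every admissible $\rho^0$, every particle solution and every $t\ge0$,
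\begin{equation}\label{eq:rate}
d_K(\rho_N(t),\rho(t))\le d_K(\rho_N(0),\rho^0)+\frac2N+t\,\omega\Big(\frac1N\Big).
\end{equation}
\item[(b)] One always has $d_K(\rho_N(t),\rho(t))\ge\frac1{2N}$. If $\omega(s)/s\to\infty$ as $s\to0$, there are a field with $|u(x)-u(y)|\le\omega(|x-y|)$, a compactly supported admissible $\rho^0$, and initial positions with $d_K(\rho_N(0),\rho^0)\le1/N$, such that
\[
\limsup_{N\to\infty}\frac{d_K(\rho_N(t),\rho(t))}{\omega(1/N)}\ge\frac t{16}\qquad\text{for every }t>0.
\]
\end{enumerate}
\end{theorem}

The optimal rate is therefore $N^{-\alpha}$ for $\phi\in C^{1,\alpha}$, $0<\alpha\le1$. It is $1/N$ for semiconvex and for semiconcave potentials, which include those of \cite{KMW} as well as $\pm|x|$. Note that \eqref{eq:rate} contains no exponential factor in time. For measures supported in an interval of length $D$, the $L^1(0,1)$ distance between the quantile functions equals $W_1$ and is at most $D\,d_K$. So \eqref{eq:rate} also quantifies the Lagrangian convergence proved in \cite{KMW}.

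\begin{theorem}[Optimal rate for the pressure]\label{thm:pressure}
Let $u$ be Lipschitz, and let $\rho^0$ and $\rho_N(0)$ be supported in $[-R_0,R_0]$. Then
\[
\|p_N-p\|_{L^2(0,T;H^1(\R))}\le C(u,R_0,T)\Big(d_K(\rho_N(0),\rho^0)+\frac1N\Big)^{1/2}.
\]
For $\phi=x^2/2$ and $T\geq2$ there are such data with $d_K(\rho_N(0),\rho^0)\le2/N$ and $\|p_N-p\|_{L^2((0,T)\times\R)}\ge cN^{-1/2}$ for all even $N$, where $c>0$.
\end{theorem}

The proofs start from the observation that the indicator function of the region covered by the particles is an \emph{exact} weak solution, with a perturbed drift. The mean field limit then becomes a stability question, which we study through the cumulative distribution function $M$. (See \cite{G16} for the use of such primitives in the linear equation with rough fields.) Since $u$ is only measurable, we double the time variable and leave the space variable alone. The reduction to a stationary problem that follows is in the spirit of Lions and Souganidis \cite{LS17} for junctions, and of Audusse and Perthame \cite{AP05} for discontinuous fluxes. The difficulty specific to \eqref{eq:macro} is that the pressure is nonlocal and discontinuous in time. We show, by averaging in time with an exponential weight, that the envelopes $\max_t(M+kt)$ and $\min_t(M+kt)$ carry pressures of their own, which still satisfy the saturation condition.

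\medskip

The paper is organized as follows. Section \ref{sec:micro} treats the particle system, and Section \ref{sec:limit} passes to the limit along subsequences. Section \ref{sec:unique}, the core of the paper, contains the comparison principle. The convergence results are proved in Sections \ref{sec:proofs} and \ref{sec:pressure}, and their optimality in Section \ref{sec:optimal}. Appendix \ref{sec:sampling} recalls how to choose initial positions.

\begin{remark}
Two questions are not settled here. Theorem \ref{thm:conv}(b) says nothing about discontinuities located in $\{\phi'=0\}$. Also, for $\phi'\in BV_{\rm loc}$, where \eqref{onesided} may fail, we obtain the rate $(\log N/N)^{1/3}$ in Corollary \ref{cor:BV}, and we do not claim that this rate is optimal.
\end{remark}

\section{The microscopic model}\label{sec:micro}

In this section we construct particle trajectories and view them as weak solutions. A \emph{cluster} is a maximal set of consecutive particles in contact, possibly a single particle. We begin with a standard fact.

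\begin{lemma}\label{lem:cluster}
Suppose that \eqref{eq:micro}--\eqref{eq:slack} hold. For a.e.\ $t$, the velocity $\dot x_i$ is the average of the $\xi_l$ over the cluster of $i$. In particular, summing over any union of clusters,
\begin{equation}\label{eq:sums}
\sum\dot x_i=\sum\xi_i\qquad\text{and}\qquad\sum|\dot x_i|^2=\sum\xi_i\dot x_i .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $x_{i+1}-x_i$ vanishes a.e.\ on $\{x_{i+1}-x_i=2r\}$, so the particles of a cluster have a common velocity for a.e.\ $t$. Now sum \eqref{eq:micro} over the cluster. The multipliers at its two ends are zero.
\end{proof}

A cluster has length at most $1$. Under \eqref{point} or \eqref{average} it follows that $|\dot x_i|\le C(1+|x_i|)$. Hence $\dot x_i,\xi_i,\lambda_i$ are bounded on bounded time intervals.

\begin{proposition}[Existence for the discrete system]\label{prop:exist}
Assume \eqref{phi}. For all initial positions with $x^0_{i+1}-x^0_i\ge2r$, the system \eqref{eq:micro}--\eqref{eq:slack} has a global solution satisfying \eqref{point}, and one satisfying \eqref{average}.
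\end{proposition}

\begin{proof}
Let $\mathcal K\subset\R^N$ be the closed convex set of non-overlapping configurations. Its normal cone at $\mathbf X=(x_i)$ consists of the vectors $(N(\lambda_i-\lambda_{i-1}))_i$ subject to \eqref{eq:slack}. If $\xi_i=g(x_i)$ with $g$ Lipschitz, the system is thus a Lipschitz perturbation of a maximal monotone evolution, and it has a unique global solution \cite[Chapter III]{B73} (see also \cite{MV11}). This covers \eqref{average}.

For \eqref{point} and $n>2L$, consider the $n$-Lipschitz functions
\[
g_n^-(x)=\inf_y\big(u_*(y)+n|x-y|\big),\qquad g_n^+(x)=\sup_y\big(u^*(y)-n|x-y|\big).
\]
Since $u^*(y)-u_*(x)\le L(1+|x-y|)$, only points with $|y-x|\le2L/n$ matter here. We have $g_n^-\uparrow u_*$ and $g_n^+\downarrow u^*$. By semicontinuity,
\begin{equation}\label{eq:gn}
u_*(x)\le\liminf g_n^\pm(y_n)\le\limsup g_n^\pm(y_n)\le u^*(x)\qquad\text{whenever }y_n\to x.
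\end{equation}
Fix a sign and solve the system with $\xi_i^n=g_n^\pm(x_i^n)$. The bounds following Lemma \ref{lem:cluster} are uniform in $n$. Along a subsequence, $x_i^n$ converges locally uniformly, and $\xi_i^n,\lambda_i^n$ converge weakly-$*$ in $L^\infty_{\rm loc}$. Equations \eqref{eq:micro}--\eqref{eq:slack} pass to the limit, and \eqref{point} follows from \eqref{eq:gn} and Fatou's lemma.
\end{proof}

We call the limits obtained from $g_n^-$ and $g_n^+$ \emph{lower} and \emph{upper} solutions. They will be used in Section \ref{sec:optimal}. Given any particle solution, define
\[
\tilde\rho_N(t,\cdot)=\sum_{i=1}^N\mathbf 1_{B_i(t)},\qquad
b_N(t,x)=\begin{cases}\xi_i(t)&\text{if }x\in B_i(t),\\ u(x)&\text{if }x\notin\bigcup_iB_i(t).\end{cases}
\]

\begin{proposition}[Particles as weak solutions]\label{prop:rods}
The pair $(\tilde\rho_N,p_N)$ is a weak solution with drift $b_N$, and $d_K(\rho_N(t),\tilde\rho_N(t))=r$. Moreover $|b_N(t,x)-u(x)|\le h_N(x)\le2L$, where
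\[
h_N(x)=\begin{cases}\displaystyle\sup_{|y-x|\le r}u^*(y)-\inf_{|y-x|\le r}u_*(y)&\text{under \eqref{point}},\\[3mm]
\displaystyle N\int_{|y-x|\le2r}|u(y)-u(x)|\dd y&\text{under \eqref{average}}.\end{cases}
\]
We have $h_N\to0$ in $L^1_{\rm loc}$ in the second case, and also in the first if \eqref{riemann} holds.
\end{proposition}

\begin{proof}
The intervals $B_i$ are disjoint and $p_N\ge0$ is supported in their closure, so the constraints hold. We have $\pa_t\mathbf 1_{B_i}+\pa_x(\dot x_i\mathbf 1_{B_i})=0$, and \eqref{eq:micro} says that $\dot x_i=b_N-\pa_xp_N$ on $B_i$. Summing over $i$ gives the equation. The value of $d_K$ and the bounds on $b_N-u$ follow from the definitions. Finally, $h_N\downarrow u^*-u_*$ in the first case, and $h_N\to0$ at the Lebesgue points of $u$ in the second.
\end{proof}

\section{The limit $N\to\infty$}\label{sec:limit}

\subsection{Estimates on weak solutions}
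For a weak solution with drift $b$ we write
\[
M(t,x)=\int_{-\infty}^x\rho(t,y)\dd y,\qquad j=b\rho-\pa_xp .
\]
We call the components of the open set $\{p(t,\cdot)>0\}$ \emph{blocks}. For a.e.\ $t$ we have $\rho=1$ on the blocks, so their total length is at most $1$.

\begin{lemma}\label{lem:est}
The following statements hold, with $C$ depending only on $u$ and $\|b-u\|_\infty$.
\begin{enumerate}
\item[(i)] For a.e.\ $t$, on each block $j(t,\cdot)$ is a.e.\ equal to the average of $b(t,\cdot)$ over that block. Consequently
\begin{equation}\label{eq:orth}
\int(b-\pa_xp)\,\pa_x(\chi p)\dd x=0\qquad\text{for all }\chi\in C_c^1(\R).
\end{equation}
\item[(ii)] $p+|\pa_xp|\le C\rho$ and $|j|\le C(1+|x|)\rho$ a.e.
\item[(iii)] $\pa_tM=-j$. In particular $M$ is locally Lipschitz on $[0,T]\times\R$.
\item[(iv)] If $R_0>0$ and $R(t)=(1+R_0)e^{Ct}-1$, the mass of $\rho(t)$ outside $[-R(t),R(t)]$ is nonincreasing.
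\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R)$, the function $t\mapsto\int\psi\rho\dd x$ is absolutely continuous with derivative $\int\psi'j\dd x$. It equals $\int\psi\dd x$ at a.e.\ time at which $\supp\psi$ lies in a block, so its derivative vanishes at a.e.\ such time. Take a countable $C^1$-dense family of test functions in each interval with rational endpoints. We find that, for a.e.\ $t$, $j$ is constant on each block. Since $p$ vanishes at the endpoints of a block, this constant is the average of $b$. Outside the blocks $p=\pa_xp=0$ a.e. This proves (i). It also proves (ii), because the oscillation of $b$ on a block is at most $L+2\|b-u\|_\infty$.

The distribution $\pa_tM+j$ does not depend on $x$. Test it with $\theta(t)R^{-1}\chi(x/R)$, where $\theta\in C_c^\infty(0,T)$, $\chi\in C_c^\infty(-2,-1)$ and $\int\chi=1$. By (ii), the result is bounded by a constant times $\int_0^TM(t,-R)\dd t$, which tends to $0$ as $R\to\infty$. This gives (iii).

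Finally, $|\pa_tM|\le C(1+|x|)\pa_xM$ and $\dot R=C(1+R)$. So $M(t,-R(t))$ is nonincreasing and $M(t,R(t))$ is nondecreasing, first for a.e.\ $R_0$ and then for all $R_0$ by continuity.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Suppose that $\rho_N(0)\to\rho^0$ narrowly, with $\rho^0$ admissible, and that $h_N\to0$ in $L^1_{\rm loc}$. Then every subsequence has a further subsequence along which \eqref{eq:conv} holds for some weak solution $(\rho,p)$ of \eqref{eq:macro} with $\rho(0)=\rho^0$.
\end{proposition}

\begin{proof}
Let $M_N$ be the distribution function of $\tilde\rho_N$. By Lemma \ref{lem:est}, the $M_N$ are locally equi-Lipschitz, the measures $\tilde\rho_N(t)$ are tight uniformly in $N$ and $t\le T$, and $p_N$ is bounded in $L^2H^1$. Along a subsequence, $M_N\to M$ uniformly on $[0,T]\times\R$, $\tilde\rho_N\rightharpoonup\rho=\pa_xM$ weakly-$*$ in $L^\infty$, and $p_N\rightharpoonup p$ in $L^2H^1$. The limit $\rho$ is a narrowly continuous curve of admissible densities starting from $\rho^0$. Since $b_N\to u$ in $L^2_{\rm loc}$, the equation passes to the limit.

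As in \cite{KMW}, we integrate by parts to handle the constraint. For $\chi\in C_c^1(\R)$,
\[
0=\iint\chi p_N(1-\tilde\rho_N)=\iint\chi p_N+M_N\,\pa_x(\chi p_N)\ \longrightarrow\ \iint\chi p(1-\rho).
\]
So $(\rho,p)$ is a weak solution.

By \eqref{eq:orth} and Lemma \ref{lem:est}(ii),
\[
\iint\chi|\pa_xp_N|^2=\iint b_N\,\pa_x(\chi p_N)+O(\|\chi'\|_\infty)
\]
uniformly in $N$, and the same holds for $p$ and $u$. The integral on the right converges to $\iint u\,\pa_x(\chi p)$. Take $\chi=\chi_0(\cdot/R)$ with $\chi_0=1$ near $0$, and let $R\to\infty$. Tightness and the bound $|\pa_xp_N|\le C\tilde\rho_N$ yield $\iint|\pa_xp_N|^2\to\iint|\pa_xp|^2$. Hence $\pa_xp_N\to\pa_xp$ strongly in $L^2$. Finally, $(p_N-p)(t,\cdot)$ vanishes outside a set of measure at most $2$, so
\begin{equation}\label{eq:poincare}
\|p_N(t)-p(t)\|_{L^2}\le2\|\pa_xp_N(t)-\pa_xp(t)\|_{L^2}.\qedhere
\end{equation}
\end{proof}

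\section{Uniqueness and stability for the macroscopic equation}\label{sec:unique}

We now compare two weak solutions. Their drifts may depend on time, provided that they are approximately separated by a function of $x$ alone.

\begin{proposition}[Comparison principle]\label{prop:comp}
Let $(\rho_i,p_i)$, $i=1,2$, be weak solutions with drifts $b_i$. Let $R>0$ and $a\ge0$, and let $v$ and $h\ge0$ be bounded measurable functions on $[-R,R]$. Suppose that, a.e.\ in $[0,T]\times[-R,R]$,
\[
b_1\ge v-h-a,\qquad b_2\le v,\qquad |j_1|+a\le U,\qquad |j_2|\le U.
\]
Suppose also that $M_1(0,x)-M_2(0,x)$, $M_1(t,-R)$ and $1-M_2(t,R)$ are at most $\eps$ for all $x$ and all $t\le T$. Then, for all $0<\eta\le U$, $t\le T$ and $x\in\R$,
\begin{equation}\label{eq:comp}
M_1(t,x)-M_2(t,x)\le\eps+at+6\eta t+\frac{2U\|h\|_{L^1}}{\eta^2}\log\frac{15U}{\eta}.
\end{equation}
\end{proposition}

Set $F_1=M_1-at$ and $F_2=M_2$. On $[0,T]\times[-R,R]$ these functions are $U$-Lipschitz in time, $\pa_xF_i=\rho_i$, and
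\begin{equation}\label{eq:subsuper}
\pa_xp_1\ge\pa_tF_1+(v-h)\rho_1,\qquad \pa_xp_2\le\pa_tF_2+v\rho_2\qquad\text{a.e.}
\end{equation}

\subsection{Envelopes in time}
Fix $k\in\R$ and a nondegenerate rectangle $Q=[t_0,t_1]\times[s_0,s_1]\subset[0,T]^2$. Define
\[
m_1(x)=\max_{t_0\le t\le t_1}\big(F_1(t,x)+kt\big),\qquad m_2(x)=\min_{s_0\le s\le s_1}\big(F_2(s,x)+ks\big).
\]
These functions are Lipschitz, with $0\le m_i'\le1$. The next lemma says that $m_1'$ and $m_2'$ behave like stationary densities with flux at most $k$ and at least $k$, respectively.

\begin{lemma}\label{lem:envelope}
Let $I\subset(-R,R)$ be an open interval on which $m_1>F_1(t_0,\cdot)+kt_0$ and $m_2<F_2(s_0,\cdot)+ks_0$. There are bounded functions $P_1,P_2\ge0$ on $I$ and a constant $C$ such that $P_1+Cx$ and $-P_2+Cx$ are nondecreasing and, a.e.\ in $I$,
\begin{equation}\label{eq:stationary}
P_i(1-m_i')=0,\qquad P_1'\ge(v-h)m_1'-k,\qquad P_2'\le vm_2'-k .
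\end{equation}
\end{lemma}

\begin{proof}
For $\beta>0$ put
\[
m^\beta(x)=\frac1\beta\log\int_{t_0}^{t_1}e^{\beta(F_1(t,x)+kt)}\dd t,\qquad
\langle f\rangle(x)=\int_{t_0}^{t_1}f(t,x)\,e^{\beta(F_1(t,x)+kt-m^\beta(x))}\dd t .
\]
Then $\langle1\rangle=1$ and $(m^\beta)'=\langle\rho_1\rangle\in[0,1]$. As $F_1$ is Lipschitz, $m^\beta\to m_1$ uniformly when $\beta\to\infty$. Hence $(m^\beta)'\rightharpoonup m_1'$ weakly-$*$ in $L^\infty$.

By Lemma \ref{lem:est}(ii), the function $P^\beta=\langle p_1\rangle\geq0$ is Lipschitz, and it is bounded uniformly in $\beta$. Using $p_1\rho_1=p_1$, we compute
\[
(P^\beta)'=\langle\pa_xp_1\rangle+\beta\big\langle p_1(\rho_1-(m^\beta)')\big\rangle=\langle\pa_xp_1\rangle+\beta P^\beta\big(1-(m^\beta)'\big).
\]
Let $J\subset I$ be a compact interval. For large $\beta$ we have $m^\beta\ge F_1(t_0,\cdot)+kt_0$ on $J$, and therefore
\begin{equation}\label{eq:timeavg}
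\langle\pa_tF_1+k\rangle=\frac1\beta\Big[e^{\beta(F_1+kt-m^\beta)}\Big]_{t=t_0}^{t=t_1}\ge-\frac1\beta .
\end{equation}
We now average the first inequality in \eqref{eq:subsuper}. Since $v-h$ does not depend on time, we get, a.e.\ on $J$,
\begin{equation}\label{eq:Pbeta}
(P^\beta)'\ge(v-h)(m^\beta)'-k-\frac1\beta+\beta P^\beta\big(1-(m^\beta)'\big).
\end{equation}
The last term is nonnegative, so $(P^\beta)'\ge-C$ on $J$, with $C$ independent of $J$ and of large $\beta$. By Helly's theorem, a subsequence of $P^\beta$ converges pointwise on $I$ to a function $P_1$ such that $P_1+Cx$ is nondecreasing.

Integrating \eqref{eq:Pbeta} over $J$ gives $\int_JP^\beta(1-(m^\beta)')=O(1/\beta)$. The first factor converges in $L^1$ and the second weakly-$*$, so $P_1(1-m_1')=0$ a.e. If instead we drop the last term of \eqref{eq:Pbeta} and pass to the limit, we find that $P_1-\int^x((v-h)m_1'-k)$ is nondecreasing. This gives the inequality for $P_1'$.

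For $P_2$, use $F_2,p_2,v,[s_0,s_1]$ in place of $F_1,p_1,v-h,[t_0,t_1]$, and let $\beta\to-\infty$. Now $m^\beta\to m_2$, and the exponential in \eqref{eq:timeavg} is again at most $1$ at the initial time. Since $\beta<0$, inequalities \eqref{eq:timeavg} and \eqref{eq:Pbeta} are reversed, and the last term of \eqref{eq:Pbeta} is nonpositive. The rest of the argument is the same.
\end{proof}

\subsection{A maximum principle on rectangles}
Define
\[
\Phi(t,s)=\max\Big\{\eps,\ \max_{|x|\le R}\big(F_1(t,x)-F_2(s,x)\big)\Big\},\qquad \Phi_k(t,s)=\Phi(t,s)+k(t-s),
\]
and let $\Gamma$ be the union of the two sides $\{t=t_0\}$ and $\{s=s_0\}$ of $Q$.

\begin{lemma}\label{lem:rect}
For $k\ne0$ we have $\max_Q\Phi_k\le\max_\Gamma\Phi_k+\|h\|_{L^1}/|k|$.
\end{lemma}

\begin{proof}
Let $c=\max_\Gamma\Phi_k$ and
\[
w(x)=m_1(x)-m_2(x)=\max_{(t,s)\in Q}\big(F_1(t,x)-F_2(s,x)+k(t-s)\big).
\]
The maximum of $k(t-s)$ over $Q$ is attained on $\Gamma$, so $\eps+k(t-s)\le c$ on $Q$. It is therefore enough to bound $w$ on $[-R,R]$. Moreover $w(\pm R)\le c$, by the assumption on $\eps$.

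Suppose that the maximum $w(x_0)$ exceeds $c$, and let $I=(\alpha,\gamma)\subset(-R,R)$ be the component of $\{w>c\}$ containing $x_0$. Then $w(\alpha)=w(\gamma)=c$. For $x\in I$ the maximum defining $w(x)$ is not attained on $\Gamma$, so Lemma \ref{lem:envelope} applies on $I$. Set $\pi=P_1-P_2$. By \eqref{eq:stationary},
\begin{equation}\label{eq:pi}
\pi'\ge vw'-hm_1'=(v-h)w'-hm_2'\qquad\text{a.e. in }I.
\end{equation}
Each of the functions $\pi$, $\overline\pi=\max(\pi,0)$ and $\underline\pi=\min(\pi,0)$ becomes nondecreasing after adding $2Cx$. So each is differentiable a.e., and its increment over an interval is at least the integral of its derivative. Recall also that the derivative of an a.e.\ differentiable function vanishes a.e.\ on its zero set.

\smallskip
\emph{Case $k>0$.} We claim that
\begin{equation}\label{eq:pibar}
\overline\pi\,'\ge k\max(w',0)-h\qquad\text{a.e. in }I.
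\end{equation}
Indeed, up to null sets:
\begin{itemize}
\item Where $w'>0$, we have $m_2'<1$, so $P_2=P_2'=0$. Then \eqref{eq:stationary} gives $vm_2'\ge k$, whence $v\ge k$. Since $\pi\ge0$ there, $\overline\pi\,'=\pi'\ge kw'-h$.
\item Where $w'=0$, we have $\pi'\ge-h$, and $\overline\pi\,'$ equals $\pi'$ or $0$.
\item Where $w'<0$, we have $m_1'<1$, so $P_1=0$ and $\overline\pi=\overline\pi\,'=0$.
\end{itemize}
Since $w(\gamma)<w(x_0)$, the last alternative occurs on a subset of $(x_0,\gamma)$ of positive measure. We can thus choose $y\in(x_0,\gamma)$ with $\overline\pi(y)=0$. For $x\in(\alpha,x_0)$, \eqref{eq:pibar} gives
\[
0\ge\overline\pi(y)-\overline\pi(x)\ge k\big(w(x_0)-w(x)\big)-\|h\|_{L^1}.
\]
Letting $x\downarrow\alpha$ proves the lemma in this case.

\smallskip
\emph{Case $k<0$.} Where $w'<0$ we have $P_1=P_1'=0$. Hence $(v-h)m_1'\le k$, so $v-h\le k$, and also $\pi\le0$. Where $w'>0$ we have $P_2=0$, so $\underline\pi=0$. The second expression in \eqref{eq:pi} now gives $\underline\pi'\ge|k|\max(-w',0)-h$ a.e. Choose $x\in(\alpha,x_0)$ with $\underline\pi(x)=0$. For $y\in(x_0,\gamma)$,
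\[
0\ge\underline\pi(y)-\underline\pi(x)\ge|k|\big(w(x_0)-w(y)\big)-\|h\|_{L^1},
\]
and we let $y\uparrow\gamma$.
\end{proof}

\subsection{Doubling the time variable}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Fix $\delta>\|h\|_{L^1}$, and set $\ell=2\delta/\eta^2$ and $\Psi(\sigma)=\eta\ell\cosh(\sigma/\ell)$. Let $(\bar t,\bar s)$ maximize
\[
G(t,s)=\Phi(t,s)-\Psi(t-s)-3\eta(t+s)
\]
over $[0,T]^2$. Put $\sigma=\bar t-\bar s$, $K=\eta\cosh(\sigma/\ell)$ and $\tau=\eta\ell/K\le\ell$. Let $k=-K$ if $\sigma\ge0$ and $k=K$ otherwise. Then $|\Psi'(\sigma)+k|\le\eta$, and $\Psi''\le3K/\ell$ on $[\sigma-\ell,\sigma+\ell]$. Therefore
\[
\Psi(\sigma+z)-\Psi(\sigma)+kz\le\eta\tau+\frac{3K}{2\ell}\tau^2=\frac52\eta\tau\qquad\text{for }|z|\le\tau.
\]
Suppose that $\min(\bar t,\bar s)\ge\tau$, and take $Q=[\bar t-\tau,\bar t]\times[\bar s-\tau,\bar s]$. On $\Gamma$ we have $|t-s-\sigma|\le\tau$ and $t+s\le\bar t+\bar s-\tau$. So $G(t,s)\le G(\bar t,\bar s)$ implies
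\[
\Phi_k(t,s)\le\Phi_k(\bar t,\bar s)-\frac{\eta\tau}2=\Phi_k(\bar t,\bar s)-\frac\delta{|k|}\qquad\text{on }\Gamma.
\]
This contradicts Lemma \ref{lem:rect}.

Thus $\min(\bar t,\bar s)<\ell$, and $\Phi(\bar t,\bar s)\le\eps+U(\bar t+\bar s)\le\eps+2U\ell+U|\sigma|$. From $\Psi(\sigma)\ge\frac12\eta\ell e^{|\sigma|/\ell}$ we get $U|\sigma|-\Psi(\sigma)\le U\ell(\log(2U/\eta)-1)$. Since $\eta\le U$, it follows that
\[
\Phi(t,t)\le G(\bar t,\bar s)+\eta\ell+6\eta t\le\eps+6\eta t+U\ell\Big(2+\log\frac{2U}\eta\Big).
\]
We let $\delta\downarrow\|h\|_{L^1}$ and use $2e^2<15$ to obtain \eqref{eq:comp} for $|x|\le R$. For $|x|>R$, monotonicity in $x$ gives $M_1-M_2\le\eps$.
\end{proof}

\begin{corollary}\label{cor:comp}
Let $a\geq0$, and suppose that $b_2\le v\le b_1+a$ a.e.\ in $[0,T]\times\R$ for some measurable $v=v(x)$. Then
\[
\sup_x\big(M_1(t,x)-M_2(t,x)\big)\le\sup_x\big(M_1(0,x)-M_2(0,x)\big)+at .
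\]
\end{corollary}

\begin{proof}
The supremum on the right is nonnegative. Let $\eps$ be larger than it. By Lemma \ref{lem:est}(iv), Proposition \ref{prop:comp} applies with $h=0$ for large $R$. Let $\eta\to0$, and then let $\eps$ decrease to that supremum.
\end{proof}

\section{Proofs of Theorems \ref{thm:wp}, \ref{thm:conv}(a),(c) and \ref{thm:rate}(a)}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
For existence, choose initial positions as in Lemma \ref{lem:sampling}, solve the particle system with \eqref{average}, and apply Propositions \ref{prop:rods} and \ref{prop:compact}. Corollary \ref{cor:comp} with $v=u$ and $a=0$, applied from any initial time, shows that $d_K(\rho_1,\rho_2)$ is nonincreasing. So $\rho$ is unique, and then $\pa_xp=\pa_tM+u\rho$ determines $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(a),(c)]
In both cases $h_N\to0$ in $L^1_{\rm loc}$, by Proposition \ref{prop:rods}. By uniqueness, all the limits given by Proposition \ref{prop:compact} coincide.
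\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(a)]
Let $a=\omega(1/N)$, and let $\theta=\pm r$ with the sign of \eqref{onesided}. For all $x<y$, that assumption gives $u^*(y)-u_*(x)\le\omega(y-x)$ if the sign is $+$, and $u^*(x)-u_*(y)\le\omega(y-x)$ if it is $-$. For $x\in B_i(t)$ we have $x-r<x_i(t)<x+r$, so \eqref{point} yields
\[
u(x+\theta)-a\le b_N(t,x)\le u(x-\theta)+a .
\]
The same bounds hold outside the particles, where $b_N=u$.

The translates of $(\rho,p)$ by $\pm\theta$ are weak solutions with the translated drifts, and their distribution functions differ from $M$ by at most $r$. Apply Corollary \ref{cor:comp} to the pair $(\tilde\rho_N,\rho(t,\cdot+\theta))$ with $v=u(\cdot+\theta)$, and to the pair $(\rho(t,\cdot-\theta),\tilde\rho_N)$ with $v=u(\cdot-\theta)+a$. This gives
\[
d_K(\tilde\rho_N(t),\rho(t))\le d_K(\tilde\rho_N(0),\rho^0)+2r+at .
\]
Replacing $\tilde\rho_N$ by $\rho_N$ on both sides costs another $2r$, and $4r=2/N$.
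\end{proof}

The term containing $h$ in \eqref{eq:comp} gives a rate for fields with jumps in both directions.

\begin{corollary}\label{cor:BV}
Assume \eqref{phi} and $u\in BV_{\rm loc}(\R)$, and let $\rho^0$ and $\rho_N(0)$ be supported in $[-R_0,R_0]$. Every solution of \eqref{eq:micro}, \eqref{eq:slack}, \eqref{point} satisfies
\[
\sup_{t\le T}d_K(\rho_N(t),\rho(t))\le d_K(\rho_N(0),\rho^0)+C(u,R_0,T)\Big(\frac{\log N}N\Big)^{1/3}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:est}, the supports stay in a fixed interval $(-R,R)$ and the fluxes are bounded by a fixed $U\ge1$. Since $h_N(x)\le|Du|([x-r,x+r])$, we have $\|h_N\|_{L^1(-R,R)}\le C/N$. Apply Proposition \ref{prop:comp} to $(\tilde\rho_N,\rho)$ with $v=u$, and to $(\rho,\tilde\rho_N)$ with $v=u+h_N$. In both cases take $h=h_N$, $a=0$, $\eps=d_K(\tilde\rho_N(0),\rho^0)$ and $\eta=(\log N/N)^{1/3}$.
\end{proof}

\section{Rate of convergence of the pressure}\label{sec:pressure}

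The pressure jumps in time when two blocks collide, so we compare both pressures with a short time average of $p$. The argument is an Eulerian form of the subgradient inequality for convex gradient flows; see \cite{B73,S96} for related time regularity estimates.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:pressure}]
Put $\eps=d_K(\rho_N(0),\rho^0)+1/N\le2$, and work on $[0,T+2]$. Let $(\rho_1,p_1)$ be either $(\tilde\rho_N,p_N)$ or $(\rho,p)$ itself, with drift $b_1$. Write $q_1=\pa_xp_1$, $q=\pa_xp$ and $w=M_1-M$. These functions, and the fluxes, are uniformly bounded and supported in a fixed interval. By Theorem \ref{thm:rate}(a) and Proposition \ref{prop:rods}, $|w|+|b_1-u|\le C\eps$. Moreover
\begin{equation}\label{eq:w}
\pa_tw+u\,\pa_xw=q_1-q+(u-b_1)\rho_1 .
\end{equation}

Multiply \eqref{eq:w} by $w$ and integrate by parts. Since $(p_1-p)\pa_xw=p_1(1-\rho)+p(1-\rho_1)$, we obtain
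\begin{equation}\label{eq:defect}
\int_0^T\!\!\int p_1(1-\rho)\dd x\dd t\le C\eps^2 .
\end{equation}
Multiplying \eqref{eq:w} by $u$ instead gives $\int_0^T\!\int u(q_1-q)=O(\eps)$. By \eqref{eq:orth},
\begin{equation}\label{eq:uq}
\int q_1^2\dd x=\int uq_1\dd x+O(\eps)\qquad\text{and}\qquad\int q^2\dd x=\int uq\dd x .
\end{equation}
Writing $\|\cdot\|$ for the norm of $L^2(\R)$, we deduce that
\begin{equation}\label{eq:norms}
\int_0^T\big(\|q_1(t)\|^2-\|q(t)\|^2\big)\dd t=O(\eps).
\end{equation}

Now let $t\le s\le t+\eps$, so that $|M(s,\cdot)-M_1(t,\cdot)|\le C\eps$. On a block $I$ of $p_1(t)$ we therefore have $\int_I(1-\rho(s))\le\min(|I|,C\eps)$. By Lemma \ref{lem:est}(i), we also have $|q_1(t)|\le C(|I|+\eps)$ on $I$. The product of these two bounds is at most $C\eps|I|$. Summing over the blocks gives $\int|q_1(t)|(1-\rho(s))\dd x\le C\eps$. Together with \eqref{eq:uq}, this shows that, for a.e.\ such $(t,s)$,
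\[
\int q_1(t)\,j(s)\dd x=\int q_1(t)\big(u\rho(s)-q(s)\big)\dd x=\int q_1(t)\big(q_1(t)-q(s)\big)\dd x+O(\eps).
\]
On the other hand, $\pa_tM=-j$ and $\rho\le1$ give
\[
\int_t^{t+\eps}\!\!\int q_1(t)\,j(s)\dd x\dd s=\int p_1(t)\big(\rho(t+\eps)-\rho(t)\big)\dd x\le\int p_1(t)\big(1-\rho(t)\big)\dd x .
\]
Combining the last two formulas with \eqref{eq:defect}, we get
\[
\frac1\eps\int_0^T\!\!\int_t^{t+\eps}\!\!\int q_1(t)\big(q_1(t)-q(s)\big)\dd x\dd s\dd t\le C\eps .
\]
As $\|q(s)\|$ is bounded, $\frac1\eps\int_0^T\!\int_t^{t+\eps}\|q(s)\|^2\dd s\dd t=\int_0^T\|q(t)\|^2\dd t+O(\eps)$. The identity $(A-B)^2=2A(A-B)+B^2-A^2$ and \eqref{eq:norms} now yield
\[
\frac1\eps\int_0^T\!\!\int_t^{t+\eps}\|q_1(t)-q(s)\|^2\dd s\dd t\le C\eps .
\]
By Jensen's inequality, $q_1$ lies within $C\sqrt\eps$ of $\frac1\eps\int_t^{t+\eps}q(s)\dd s$ in $L^2((0,T)\times\R)$. This holds both for $q_1=\pa_xp_N$ and for $q_1=\pa_xp$. The triangle inequality and \eqref{eq:poincare} finish the proof.
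\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{The class of potentials}

\begin{proof}[Proof of Theorem \ref{thm:conv}(b)]
Choose a common Lebesgue point of $u,u_*,u^*$ at which $u_*<u^*$ and $u\ne0$. After a translation and possibly a reflection, this point is $0$ and $u(0)>0$. For small $\ell\in(0,T)$ let
\[
\rho^0=\mathbf 1_{(0,\ell)}+\mathbf 1_{(2,3-\ell)},
\]
and take the initial positions $x_i^0=X^0(i/N)$ of Lemma \ref{lem:sampling}. We consider the lower and upper solutions of Section \ref{sec:micro} and their approximations $x_i^n$. By Lemma \ref{lem:cluster}, all speeds are bounded for $t\le1$ by a constant $U$ independent of $N,n,\ell$. Take $\ell$ so small that $(U+1)\ell<\frac14$. For $t\le\ell$, the particles with $i\le\ell N$ stay in $I=[-(U+1)\ell,(U+1)\ell]$, and the others stay in $[1,4]$. In particular, the first group is a union of clusters. Its mass is $\mu_N=\lfloor\ell N\rfloor/N$, and we set
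\[
D_N=\frac1N\sum_{i\le\ell N}\big(x_i(\ell)-x_i(0)\big).
\]
Suppose that $\rho_N(t)\to\rho(t)$ narrowly for every $t\le\ell$. Then $\rho(t)$ is supported in $I\cup[1,4]$ and has mass $\ell$ in $I$. Test \eqref{eq:macro} with a function equal to $x$ near $I$ and to $0$ near $[1,4]$. Since $\rho\le1$ and $\int_I|u-u(0)|=o(\ell)$, we find
\begin{equation}\label{eq:D}
D:=\lim_{N\to\infty}D_N=\int_0^\ell\!\!\int_Iu\rho\dd x\dd t=u(0)\ell^2+o(\ell^2)\qquad\text{as }\ell\to0 .
\end{equation}

\emph{Case 1: $u_*(0)<u(0)$.} Take lower solutions. By \eqref{eq:sums},
\[
\frac1N\sum_{i\le\ell N}\int_0^\ell|\dot x_i^n|^2\dd t=\frac1N\sum_{i\le\ell N}\int_{x_i(0)}^{x_i^n(\ell)}g_n^-(y)\dd y .
\]
Apply the Cauchy--Schwarz inequality on the left and let $n\to\infty$:
\[
\frac{D_N^2}{\mu_N\ell}\le u_*(0)D_N+\mu_N\int_I|u_*-u_*(0)|\dd y .
\]
Thus $D^2/\ell^2\le u_*(0)D+o(\ell^2)$. With \eqref{eq:D}, this gives $u(0)^2\le u_*(0)u(0)+o(1)$, which is false for small $\ell$.

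\emph{Case 2: $u_*(0)=u(0)<u^*(0)$.} Take upper solutions. For small $\ell$, lower semicontinuity gives $g_n^+\ge u^*\ge u_*\ge u(0)/2$ on $I$. By Lemma \ref{lem:cluster}, $\dot x_i^n\ge u(0)/2$ for $i\le\ell N$. A change of variables then gives
\[
\int_0^\ell g_n^+(x_i^n)\dd t\ge\int_0^\ell u^*(x_i^n)\dd t\ge\ell u^*(0)-\frac2{u(0)}\int_I|u^*-u^*(0)|\dd y .
\]
Sum over $i\le\ell N$, use the first identity in \eqref{eq:sums}, and let $n\to\infty$ and then $N\to\infty$. We obtain $D\ge u^*(0)\ell^2-o(\ell^2)$, which again contradicts \eqref{eq:D} for small $\ell$.
\end{proof}

\subsection{The rate for the density}
In the next example the particles sit at the zeros of an oscillating field, while the continuum feels its average.

\begin{proof}[Proof of Theorem \ref{thm:rate}(b)]
The first claim holds because $\rho_N$ has atoms of mass $1/N$ and $\rho$ has none.

For $m\ge1$ let $l_m=2^{-m}$. Choose increasing powers of two $N_m\ge2^m$ such that $a_m:=\omega(\frac1{2N_m})\le l_m^2$. Let $I_m=[2l_m,3l_m]$ and $J_m=[2l_m,4l_m]$, and define
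\[
\rho^0=\sum_{m\ge1}\mathbf 1_{I_m},\qquad u(x)=2N_ma_m\dist(x,N_m^{-1}\Z)\ \text{ on }J_m,\qquad u=0\ \text{ outside }(0,2].
\]
By concavity, $u$ has modulus $\omega$ on each $J_m$. It is nonnegative and vanishes at the endpoints of every $J_m$, so it has modulus $\omega$ on $\R$. We take $x_i^0=X^0(i/N)$, where the quantile function is $X^0(s)=s+l_n$ for $s\in(l_n,2l_n]$.

Let $N=N_m$. All velocities are nonnegative, by Lemma \ref{lem:cluster}. A particle with $i/N\le2l_m$ starts in $I_n\cap N_n^{-1}\Z$ for some $n\ge m$. This is a zero of $u$ near which $u$ is Lipschitz. From $0\le\dot x_1=u(x_1)-N\lambda_1\le u(x_1)$ we see that $x_1$ is constant and $\lambda_1=0$. By induction, all these particles are at rest. The other particles stay to the right of $4l_m$. Therefore
\begin{equation}\label{eq:E}
E:=\max_{x\in J_m}\big(M(0,x)-M(t,x)\big)\le d_K(\rho_N(t),\rho(t))+\frac1N .
\end{equation}

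By Lemma \ref{lem:est}(i), $j\ge0$. So $0\le M(0,\cdot)-M(s,\cdot)\le E$ on $J_m$ for all $s\le t$. Suppose that $E<l_m/8$. The mass of $\rho(s)$ in $[3l_m,4l_m]$ is at most $E$, so for a.e.\ $s$ the pressure vanishes at some point $z$ of this interval. Also $\int_{I_m}(1-\rho(s))\le E$. Hence
\[
\int_{J_m}j(s)\dd x\ge\int_{2l_m}^z\big(u\rho(s)-\pa_xp(s)\big)\dd x\ge\int_{I_m}u\rho(s)\dd x\ge a_m\Big(\frac{l_m}2-E\Big)\ge\frac{a_ml_m}4 .
\]
The integral of the left side over $(0,t)$ is at most $2l_mE$, so $E\ge ta_m/8$. In all cases $E\ge\frac18\min(l_m,ta_m)$. For large $m$ this equals $ta_m/8$, which is at least $\frac t{16}\omega(1/N_m)$. We conclude by \eqref{eq:E}, since $1/N=o(\omega(1/N))$.
\end{proof}

\subsection{The rate for the pressure}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:pressure}]
Let $u=-x$ and $\rho^0=\mathbf 1_{\{1/2<|x|<1\}}$. For even $N$, let the particles initially fill $\{\frac12+\frac1N\le|x|\le1+\frac1N\}$. Then $d_K(\rho_N(0),\rho^0)\le2/N$.

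A saturated interval with center $c(t)$ and half-length $l$ moves rigidly with $\dot c=-c$, and its pressure is $\frac12(l^2-(x-c)^2)$. The same is true of a cluster of particles, with the $\lambda_i$ given by the values of this parabola at the contact points. The two intervals therefore collide at time $\log3$, and the two clusters at time $\log(3+\frac4N)<2$. Between these times $p=\frac12(\frac14-x^2)_+$, while $p_N\le\frac1{32}$. So $p-p_N\ge\frac1{16}$ on $[-\frac14,\frac14]$ during a time interval of length at least $\frac1{2N}$.
\end{proof}

\appendix

\section{Choice of initial positions}\label{sec:sampling}

We use the usual quantile sampling, as in \cite[Appendix A]{KMW}.

\begin{lemma}\label{lem:sampling}
Let $\rho^0$ be admissible, with distribution function $M^0$, and let $X^0(s)=\inf\{x:M^0(x)\ge s\}$. The points $x_i^0=X^0(\frac{2i-1}{2N})$ satisfy $x_{i+1}^0-x_i^0\ge1/N$ and $d_K(\rho_N(0),\rho^0)\le1/N$. If $\rho^0$ has compact support, so do the points $x_i^0=X^0(i/N)$.
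\end{lemma}

\begin{proof}
Since $M^0$ is continuous, $M^0(X^0(s))=s$. As $M^0$ is $1$-Lipschitz, consecutive points are at distance at least $1/N$. Set $x_0^0=-\infty$ and $x_{N+1}^0=+\infty$. For $x_i^0\le x<x_{i+1}^0$, the empirical distribution function equals $i/N$, and $|M^0(x)-i/N|\le1/N$.
\end{proof}

\end{document}
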